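\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\der}{\Rightarrow^*}
\DeclareMathOperator{\vect}{vec}

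\begin{document}

\title{A context-free version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a sequence which is context-free in two coprime bases is eventually periodic. More generally, two disjoint sets of integers which are context-free in both bases are separated by an eventually periodic set.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
By a theorem of Cobham \cite{Cobham}, if the $n$-th term of a sequence can be computed by a finite automaton from the digits of $n$ in each of two multiplicatively independent bases, then the sequence is eventually periodic. Similar statements hold in higher dimensions \cite{Semenov}, for morphic sequences \cite{Durand}, for regular sequences \cite{Bell} and in number fields \cite{CS}. Byszewski and Konieczny \cite{BK} allowed the two automata to disagree on a set of density zero. Konieczny \cite{Konieczny} only assumed the kernels of the sequence to be finite up to such sets, and showed that it is then asymptotically invariant under a shift.

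These results raise the question of how much of Cobham's theorem is due to finiteness of memory. In this paper we give the automaton an unbounded stack and let it be nondeterministic. In other words, we pass to the next level of the Chomsky hierarchy. For coprime bases, the conclusion of Cobham's theorem remains true without change.

\subsection{Context-free sequences}
For a word $w$ over $\Sigma_k=\{0,1,\dots,k-1\}$, let $[w]_k$ be the integer it represents in base $k$. Leading zeros are allowed; this does not affect the following standard notions \cite{AS,Moshe}.

\begin{definition}
A set $S\subseteq\NN_0$ is \emph{$k$-context-free} if $\{w\in\Sigma_k^* : [w]_k\in S\}$ is a context-free language. A sequence $f\colon\NN_0\to\Omega$ with values in a finite set is \emph{$k$-context-free} if all of its level sets are $k$-context-free.
\end{definition}

\begin{example}
Each $k$-automatic sequence is $k$-context-free. The sequences recording whether the binary expansion of $n$ is a palindrome, or whether it has more ones than zeros, are $2$-context-free and not automatic. So is the middle binary digit of $n$.
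\end{example}

Context-free sequences can be far more complicated than automatic ones. Their subword complexity was studied by Moshe \cite{Moshe}, and real numbers generated by pushdown automata by Adamczewski, Cassaigne and Le Gonidec \cite{ACL}. Kats\'anyi \cite{Katsanyi} examined which classes of the Chomsky hierarchy are closed under a change of base. We know of no published description of the sequences which are context-free in two independent bases.

\subsection{New results}
Our main results are as follows. The grammars involved are arbitrary; in particular, they may be ambiguous.

\begin{alphatheorem}\label{thm:A}
Let $k,l\geq2$ be coprime, let $\Omega$ be finite and let $f\colon\NN_0\to\Omega$. Then $f$ is both $k$-context-free and $l$-context-free if and only if it is eventually periodic.
\end{alphatheorem}

\begin{alphatheorem}\label{thm:B}
Let $k,l\geq2$ be coprime and let $S,T\subseteq\NN_0$ be disjoint sets, each of which is both $k$-context-free and $l$-context-free. Then some eventually periodic set contains $S$ and is disjoint from $T$.
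\end{alphatheorem}

The complement of a context-free language need not be context-free, so Theorem \ref{thm:A} does not apply to a single set. For such a set we obtain the following.

\begin{alphatheorem}\label{thm:C}
Let $k,l\geq2$ be coprime and let $S\subseteq\NN_0$ be infinite, $k$-context-free and $l$-context-free. Then there is $C$ such that $S$ meets $[n,n+(\log n)^C]$ for all $n$ outside a set of density zero.
\end{alphatheorem}

We outline the proof of Theorem \ref{thm:B}. As in Cobham's argument, the first step is to show that gaps are small (Section \ref{sec:gaps}). In Section \ref{sec:monoid} we find many elements of $S$ whose base-$k$ expansions end with the same long periodic word. Since $T$ has small gaps, changing a short window in this word turns many of them into elements of $T$. Exchanging parts of parse trees in both bases then shows that the changed ending can be replaced with any ending in a Bohr neighbourhood of it (Section \ref{sec:Bohr}). Finally, the grammar of $S$ can produce an ending in any such neighbourhood (Section \ref{sec:hit}), so $S$ meets $T$.

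Shifting the blocks of one base against those of the other is a classical idea in this subject; see for instance \cite{Krebs}. Diophantine approximation was applied to integers with few digits in two bases by Senge and Straus \cite{SS}, and our use of dissociated sets follows Chang \cite{Chang}.

\subsection{Future directions}
We use the Chinese remainder theorem in an essential way, and our proof does not cover pairs of bases such as $2$ and $10$.

\begin{question}
Does Theorem \ref{thm:A} hold for all multiplicatively independent $k,l$?
\end{question}

\begin{question}
Must the set $S$ in Theorem \ref{thm:C} be eventually periodic?
\end{question}

\section{Preliminaries}

\subsection{Notation}
We fix coprime $k,l\geq2$, and call a set \emph{doubly context-free} if it is context-free in both bases. This property is preserved by finite unions and by intersections with residue classes. A set \emph{occupies} a residue class if it contains infinitely many of its elements. We write $[w]$ for $[w]_k$ and $\abs{w}$ for the length of $w$. \emph{Positions} in an expansion are counted from the right, starting at $0$. The distance from $x$ to $\ZZ$ is $\norm{x}$, and $e(x)=e^{2\pi ix}$. Implicit constants may depend on $k$, $l$, the grammars and any parameters described as fixed.

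\subsection{Parse trees}
Grammars are in Chomsky normal form and have no useless nonterminals. The language generated by a nonterminal $B$ is $L_B$. A \emph{context} is a derivation $B\der sB's'$. Its \emph{sides} are $s$ and $s'$, and its length is $\abs{ss'}$. It is a \emph{loop} if $B=B'$. In a parse tree, any node and any of its descendants bound a context, and loops can be deleted or repeated. We sometimes \emph{refine} the labels of the nodes by data from a fixed finite set. A \emph{refined loop} is one bounded by nodes with the same refined label.

\begin{lemma}\label{lem:marks}
Fix a grammar and a refinement. There is $C$ with the following property. If $m$ nodes of a parse tree are marked, then all but $O(m+1)$ leaves are divided among $O(m+1)$ contexts with no marked nodes, other than the nodes bounding them. If such a context is longer than $C$, it contains a refined loop of length between $1$ and $C$. If one of its sides is longer than $C$, it contains a refined loop with a non-empty side lying in that side.
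\end{lemma}
\begin{proof}
Mark also the first leaf, and a leaf below each marked node. The union of the paths from the root to the marked nodes splits into $O(m+1)$ paths with no interior branching or marks. With the subtrees hanging from them, these are the contexts. A large hanging subtree contains a refined loop of bounded length. If there are many small hanging subtrees (in total, or on the given side), then a refined label repeats along the path.
\end{proof}

We call the loops provided by this lemma \emph{unmarked}.

Each node of a parse tree spans an interval of positions. If $I,I'$ are disjoint intervals, then the nodes whose span has one end in $I$ and the other in $I'$ form a path. When this path is non-empty we say that $I$ and $I'$ are \emph{linked}, and we let $\Lambda(I,I')\subseteq I$ and $\Lambda(I',I)\subseteq I'$ be the intervals occupied by the sides of the context between its first and last node. Otherwise both sets are empty.

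\begin{lemma}\label{lem:exchange}
Fix a grammar, and partition $N\geq2$ positions into $O(1)$ intervals. Each parse tree with $N$ leaves can be given one of $N^{O(1)}$ \emph{types} so that the following holds. A type determines a partition of the positions into parts, consisting of the non-empty sets $\Lambda(I,I')\cup\Lambda(I',I)$ and of subsets of single intervals. If several words have trees of the same type, then every word which agrees on each part with one of them belongs to the language.
\end{lemma}
\begin{proof}
For each linked pair of intervals, cut the tree at the first and last node of the corresponding path, and at the children of the last node. The type records the labels and spans of these nodes. The pieces are the contexts described above, single productions, and subtrees lying within one interval. Corresponding pieces of trees of the same type can be exchanged.
\end{proof}

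In particular, $\Lambda(I,I')$ and $\Lambda(I,I'')$ are disjoint whenever $I,I',I''$ are pairwise disjoint.

\subsection{Two external results}
The first is a consequence of the subspace theorem.

\begin{theorem}[{Evertse \cite[Cor.\ 1]{Evertse}}]\label{thm:Evertse}
For an integer $x\neq0$, let $x^*$ be its largest positive divisor coprime to $kl$. For each $r$, there are only finitely many tuples of non-zero integers $x_1,\dots,x_r$ with greatest common divisor $1$, with sum $0$, with no vanishing proper subsum, and with $\prod_i x_i^*\leq\max_i\abs{x_i}^{1/2}$.
\end{theorem}

The second is the quasi-polynomial form of Bogolyubov's lemma.

\begin{theorem}[{Sanders \cite{Sanders}; see also \cite[\S5]{SchS}}]\label{thm:Sanders}
There is an absolute constant $C$ with the following property. Let $D\subseteq\ZZ/H\ZZ$ have density $\alpha>0$, and put $\rho=\lceil C\log^4(2/\alpha)\rceil$. Then there are $\theta_1,\dots,\theta_\rho\in\frac1H\ZZ$ such that $D-D+D-D$ contains each $d$ with $\max_i\norm{\theta_id}\leq e^{-\rho}$.
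\end{theorem}

\section{Gaps}\label{sec:gaps}

In this section we fix a doubly context-free set $T$ and an integer $q\geq1$ coprime to $k$. We write $h=qk^i$, where $i\geq0$ varies, and we assume that $N$ is large.

\begin{lemma}\label{lem:prefix}
There is $\eta\in(0,1/50)$ such that if $i\leq\eta N$ and $T$ occupies $a\bmod h$, then each word $x\in\Sigma_k^{\lfloor\eta N\rfloor}$ is a prefix of some $w\in\Sigma_k^N$ with $[w]\in T$ and $[w]\equiv a\pmod h$.
\end{lemma}
\begin{proof}
Fix base-$k$ grammars for the $q$ sets $T\cap(a+q\ZZ)$. Let $C$ be as in Lemma \ref{lem:marks} for these grammars, without refinement, and put $D=C!$.

By the pumping lemma in base $l$, the set $T\cap(a+h\ZZ)$ contains a sequence $n_j=(c+o(1))l^{dj}$ with $c>0$ and $d\geq1$. The numbers $\log_kn_j$ are dense modulo $D$. So this set has arbitrarily long base-$k$ expansions which begin with $x$ and have length congruent to $N$ modulo $D$. In one of them, mark the prefix $x$ and the last $i$ digits, and refine each label by the length of the span modulo $D$. If $\eta$ is small, we can delete short unmarked refined loops until the length lies in $(N/2,N]$. Repeating an unmarked loop of length at most $C$ then brings the length to $N$.
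\end{proof}

\begin{proposition}\label{prop:large}
Fix $\cD\subseteq\Sigma_k^b$ with $\abs{\cD}\geq2$. There are $c,C>0$ such that the following holds. Let $b\mid N$, and let the expansion of $m$ be uniformly distributed in $\cD^{N/b}$. Suppose that $T$ occupies $a\bmod h$ and that $C(i+\log N)\leq P\leq N/2$. Then, with probability at least $1-e^{-cP}$, there is $n\in T$ with $n\equiv a\pmod h$ and $m\leq n<\min(m+k^P,k^N)$.
\end{proposition}
\begin{proof}
Let $n$ be the least element of $T'=T\cap(a+h\ZZ)$ with $n\geq m$. By Lemma \ref{lem:prefix}, apart from an event of probability $e^{-\Omega(N)}$, we have $n<k^N$ and $n-m<2k^{N-\lfloor\eta N\rfloor}$. It therefore suffices to bound by $e^{-\Omega(p)}$ the probability that $k^p\leq n-m<k^{p+1}$, for each integer $p$ with $P-1\leq p\leq(1-\eta)N+1$. In this event $n$ is an \emph{edge}, meaning that $n\in T'$, $n<k^N$ and $T'\cap[n-k^p,n)=\emptyset$.

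Define $\e$ by $k^{2\e}=2^{1/(2b)}$ and put $\sigma_j=\e^j\eta/2$. In each base $\kappa\in\{k,l\}$ consider the intervals of positions
\[
Z=\{s:\kappa^{s+1}\leq k^p\},\qquad I_j=\{s: k^{(1+\sigma_{j+1})p}\leq\kappa^s<k^{(1+\sigma_j)p}\}\quad(0\leq j<100).
\]
Choose parse trees for each edge in both bases, padding base-$l$ expansions to a common length $O(N)$. The sets $\Lambda(Z,I_j)$ are disjoint, so we can assign to each edge an index $j$ such that $\abs{\Lambda(Z,I_j)}\leq0.03\abs{Z}$ in both bases. Put $\Lambda=\Lambda(Z,I_j)$.

We claim that an edge of index $j$ is determined by the following data, taken in both bases: its type for the partition into $Z$, $I_j$ and the two remaining intervals; its digits outside $Z\cup I_j$; and the contribution modulo $h$ of its digits in $Z\setminus\Lambda$.

Suppose that edges $n\neq n'$ have the same data. By Lemma \ref{lem:exchange}, in either base we can swap their digits in $Z\setminus\Lambda$ and obtain two elements of $T'$. If these digits differed, one of the edges would decrease by less than $k^p$, which is impossible. So $n$ and $n'$ differ only in $I_j\cup\Lambda$, and
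\begin{equation}\label{eq:unit}
n-n'=\alpha k^s+\beta k^{r}=\gamma l^{s'}+\delta l^{r'}.
\end{equation}
Here $\abs{\alpha},\abs{\gamma}\ll k^{0.01p}$ and $\abs{\beta},\abs{\delta}\leq k^{0.03p}$, while $\abs{\beta k^r},\abs{\delta l^{r'}}<k^p$ and $k^s,l^{s'}>2k^p$. Distinct edges differ by more than $k^p$, so $\alpha\gamma\neq0$. A minimal vanishing subsum of the four-term relation in \eqref{eq:unit} which contains $\alpha k^s$ must also contain $\gamma l^{s'}$. The greatest common divisor of its terms therefore divides $\alpha\gamma$. Dividing by it gives a solution with $\max\abs{x_i}\gg k^{0.99p}$ and $\prod x_i^*\ll k^{0.08p}$. For large $p$ this contradicts Theorem \ref{thm:Evertse}, and the claim follows.

Now fix $j$ and condition on the blocks of $m$ which meet the positions above $I_j$. In each base, the digits of $n$ above $I_j$ then take $O(1)$ values. By the claim, there are at most $N^{O(1)}h^2k^{2\sigma_{j+1}p}$ possible edges of index $j$. The probability that $m$ lies within $k^{p+1}$ of a given one is $O(2^{-\sigma_jp/b})$. The total is $N^{O(1)}h^22^{-\sigma_jp/(2b)}$, which is $e^{-\Omega(p)}$ if $C$ is large.
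\end{proof}

\begin{proposition}\label{prop:classes}
There is $q_0$ such that if $T$ occupies a residue class modulo $q_0$, then it occupies every residue class contained in it.
\end{proposition}
\begin{proof}
In a base-$k$ parse tree for $T$ with $N$ leaves, mark every $b$-th leaf. Lemma \ref{lem:marks} gives $O(N/b)$ contexts with sides of length at most $b$. Their arrangement, labels and lengths can be chosen in $\exp(O(Nb^{-1}\log b))$ ways. Call a context \emph{rigid} if its longer side is determined by its other side, its nonterminals and its length. If $b$ is a large constant, then at most
\[
\exp(O(Nb^{-1}\log b))\,k^{N/2+N/10}\leq k^{0.7N}
\]
words have a tree in which the non-rigid contexts cover at most $N/10$ positions.

Suppose that $T$ occupies $a\bmod Q$, where $Q$ is arbitrary. Proposition \ref{prop:large}, applied to $T\cap(a+Q\ZZ)$ with $\cD=\Sigma_k$, $h=1$ and $P=N/10$, shows that this set has more than $k^{0.7N}$ elements below $k^N$. One of them, say $n$, has $\Omega(N)$ non-rigid contexts. These give $\Omega(N)$ numbers $\delta k^s$, with $0<\abs{\delta}<k^b$ and distinct $s$, any subset of which can be added to $n$ without leaving $T$. Among them, $\Omega(N)$ have the same $\delta$, large $s$ and the same $k^s\bmod Q$.

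Let $Q_k$ be the largest divisor of $Q$ which divides a power of $k$. Letting $N\to\infty$, we see that the set of classes modulo $Q$ occupied by $T$ is invariant under adding $(k^b)!\,Q_k$. By symmetry (increasing $b$ if necessary) it is invariant under adding $(l^b)!\,Q_l$. As $Q_k$ and $Q_l$ are coprime, it is invariant under adding $q_0=((kl)^b)!$, which does not depend on $Q$.
\end{proof}

\begin{proposition}\label{prop:small}
Fix $K\geq1$. Let $x,v\in\Sigma_k^*$ with $\abs{x},\abs{v},i\leq(\log N)^K$, and let $w\leq(\log N)^2$ be a positive integer. Let $m=[xrv]$, where $r$ is a uniformly random word with $\abs{xrv}=N$. Then the probability that $T$ occupies $m\bmod h$ but contains no $m+hj$ with $0\leq j<k^w$ is at most $N^{O(1)}k^{-w/2}$.
\end{proposition}
\begin{proof}
Let $j(m)$ be the least $j\geq0$ with $m+hj\in T$, and put $n(m)=m+hj(m)$. Apply Proposition \ref{prop:large} to each occupied class, with $\cD=\Sigma_k$ and $P=\lceil(\log N)^{K+2}\rceil$. Discarding an event of probability at most $hk^{\abs{xv}}e^{-cP}\leq k^{-w}$, we may assume that $hj(m)<k^P$ and $n(m)<k^N$. Define $\nu\geq w$ by $k^\nu\leq j(m)<k^{\nu+1}$.

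Put $A_1=2kP$, $A_2=A_1^3$ and $A_3=A_2^3$. Let $Z=[0,A_1)$ in both bases, and let $I_a=[A_a,A_{a+1})$ in base $k$. The non-zero base-$k$ digits of $hj(m)$ lie in an interval $Y=[i,i+\nu+O(1))\subseteq Z$. Choose parse trees for $n(m)$ in both bases. For some $a\in\{1,2\}$ we have $\abs{\Lambda(Z,I_a)\cap Y}\leq\abs{Y}/2$ in base $k$. In base $l$, one of the intervals $W=[2kA_ac,2kA_a(c+1))$ with $1\leq c\leq A_1+1$ has $\Lambda(Z,W)=\emptyset$. There are $N^{O(1)}$ triples $(\nu,a,c)$. Fix one, and call the corresponding $m$ \emph{bad}.

Choose $0<y\leq k^{A_a}$ so that $g=h+l^{2kA_ac}y$ is divisible by $k^{A_a}$. The possible values of $m$ can be covered by progressions $m_s=m_0+sg$ ($0\leq s<k^\nu$) which have at most twice as many terms in total. It suffices to show that each of them has at most $N^{O(1)}k^{\nu/2}$ bad terms. We have
\[
n(m_s)=m_0+hj(m_s)+sg=m_0+h\bigl(j(m_s)+s\bigr)+l^{2kA_ac}sy.
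\]
In the first expression, the two terms added to $m_0$ have their base-$k$ digits in $Y$ and $I_a$ respectively. In the second, they have their base-$l$ digits in $Z$ and $W$. For a bad term, record the carries out of these four intervals, the types of the two trees (for the partitions determined by $Z,I_a$ and by $Z,W$), and the base-$k$ digits in $\Lambda(Z,I_a)\cap Y$. There are $N^{O(1)}k^{\nu/2}$ records.

Suppose that $s>s'$ have the same record, and write $j=j(m_s)$, $j'=j(m_{s'})$. In base $k$, the numbers $n(m_s)$ and $n(m_{s'})$ agree outside $Z\cup I_a$ and on $\Lambda(Z,I_a)$. By Lemma \ref{lem:exchange} we can swap their digits in $Z$. Hence $m_s+hj'$ and $m_{s'}+hj$ lie in $T$, and $j=j'$ by minimality. In base $l$, they agree outside $Z\cup W$, so we can again swap their digits in $Z$. This gives $m_s+h(j+s'-s)\in T$. Since $0\leq j+s'-s<j$, we have a contradiction.
\end{proof}

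\section{Bohr neighbourhoods}\label{sec:Bohr}

The next result lets us change the ending of an element of $T$, while the preceding base-$k$ digits remain in a prescribed language.

\begin{proposition}\label{prop:Bohr}
Fix a context-free language $R\subseteq\Sigma_k^*$, an $l$-context-free set $T$ and $K\geq1$. Let $N$ be large, let $x,v\in\Sigma_k^*$ have length at most $(\log N)^K$, and let $R'$ be the set of words of length $N-\abs{xv}$ in $R$. Suppose that $[xrv]\in T$ for at least $\exp(-(\log N)^3)k^{N-\abs{xv}}$ words $r\in R'$. Then for each integer $\Delta\geq(\log N)^{13}$ there is $\theta\in\RR^\Delta$ with the following property. If $\abs{v'}=\abs{v}$ and
\[
\max_i\norm{\theta_i([v']-[v])}\leq e^{-\Delta},
\]
then $[xrv']\in T$ for some $r\in R'$.
\end{proposition}
\begin{proof}
Put $H=k^{\abs{v}}$, $A_1=\lceil(\log N)^{K+4}\rceil$ and $A_{j+1}=A_j^2$. In both bases, consider the intervals $I_j=[A_j,A_{j+1})$ for $1\leq j\leq28$. Choose $0<g_j<(kl)^{A_j}$ with
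\[
g_j\equiv0\pmod{k^{A_j}},\qquad g_j\equiv1\pmod{l^{A_j}}.
\]
Let $E$ be the set of numbers $n=[xrv]\in T$ with $r\in R'$. Discard those within distance $H(kl)^{A_j}$ of a multiple of $k^{A_{j+1}}$ or $l^{A_{j+1}}$ for some $j$; they make up less than half of $E$. For the remaining $n$ and for $\abs{d}<H$, adding $dg_j$ changes the base-$k$ digits only in $I_j$, and adding $d(g_j-1)$ changes the base-$l$ digits only in $I_j$.

For $n\in E$, take a parse tree of $r$, with positions numbered as in $xrv$, and a base-$l$ parse tree of $n$. Spans in a tree are nested or disjoint. So in each tree the graph of linked pairs among the $I_j$ is outerplanar, and hence $3$-colourable. As $28>3\cdot9$, there are four intervals no two of which are linked in either tree. Losing a factor $N^{O(1)}$, we may assume that these four intervals and the two resulting types are the same for all $n\in E$. We renumber the corresponding $g_j$ as $g_1<g_2<g_3<g_4$. Put
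\[
g=\sum_{j=1}^4(-1)^jg_j=\sum_{j=1}^4(-1)^j(g_j-1).
\]
This is a positive multiple of $H$. Covering the numbers $[xrv]$ by progressions of length $H$ and difference $g$, we find $n\in E$ such that the set $D=\{d:\abs{d}<H,\ n+dg\in E\}$ has at least $\exp(-2(\log N)^3)H$ elements.

Let $d_1,\dots,d_4\in D$. Apply Lemma \ref{lem:exchange} in each base, taking the digits in the $j$-th interval from $n+d_jg$. We obtain
\[
n+\sum_j(-1)^jd_jg_j=[xrv]\ \text{ for some } r\in R',\qquad n+\sum_j(-1)^jd_j(g_j-1)\in T.
\]
Thus $[xrv]+d_1-d_2+d_3-d_4\in T$. It remains to apply Theorem \ref{thm:Sanders} to the image of $D$ in $\ZZ/5H\ZZ$, noting that a congruence $[v']-[v]\equiv d_1-d_2+d_3-d_4\pmod{5H}$ must be an equality.
\end{proof}

\section{A monoid of endings}\label{sec:monoid}

\subsection{Following a periodic sequence}
In this section all moduli $Q$ are coprime to $k$. A word $w$ acts on $\ZZ/Q\ZZ$ by the bijection $r\mapsto rk^{\abs{w}}+[w]$. The \emph{$Q$-trace} of $w=w_1w_2\cdots$ from $r$ is the sequence of pairs
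\[
\bigl(w_j,\ rk^j+[w_1\cdots w_j]\bmod Q\bigr),\qquad j=1,2,\dots
\]
Let $\cE$ be the set of eventually periodic infinite words over $\Sigma_k$. Their traces are always taken from $0$, and are eventually periodic. Let $d_Q(\omega,\omega')$ be the density of the places where the $Q$-traces of $\omega,\omega'\in\cE$ differ. The balls for the pseudometrics $d_Q$ form a base of a topology on $\cE$.

A language $L$ \emph{$Q$-follows} $\omega\in\cE$ if it contains words $w$ with $\abs{w}\to\infty$ whose $Q$-traces, from suitable residues, differ in $o(\abs{w})$ places from factors of the $Q$-trace of $\omega$. Let $\Phi(L)$ be the set of $\omega$ which are $Q$-followed by $L$ for all $Q$. Define $\Phi_0(L)$ in the same way, but with traces from $0$ and with prefixes in place of factors. Note that $\Phi(xLy)=\Phi(L)$ for all words $x,y$.

If $L$ does not $Q$-follow $\omega$, then there is $\e>0$ such that
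\begin{equation}\label{eq:far}
\parbox{0.85\textwidth}{every $Q$-trace of every long $w\in L$ differs in at least $\e\abs{w}$ places from every factor of length $\abs{w}$ of the $Q$-trace of $\omega$.}
\end{equation}
This persists when $Q$ is replaced with a multiple. It implies that $L$ does not $Q$-follow any $\omega'$ with $d_Q(\omega,\omega')<\e$. So $\Phi(L)$ is closed, and likewise so is $\Phi_0(L)$.

\begin{lemma}\label{lem:follow}
If $S$ is infinite and doubly context-free, then its base-$k$ language $L$ has $\Phi(L)=\cE$.
\end{lemma}
\begin{proof}
Given $\omega$ and $Q$, let $\alpha$ be a factor of $\omega$ covering a large whole number of periods of its trace. Let $\beta\neq\alpha$ be obtained by changing the last $O_Q(1)$ digits so that $[\beta]\equiv[\alpha]\pmod Q$. Each word in $\{\alpha,\beta\}^*$ has a trace which differs from a factor of the trace of $\omega$ in a proportion $O_Q(1/\abs{\alpha})$ of places. By Proposition \ref{prop:large} with $h=1$ and $P=\sqrt N$, most such words of length $N$ differ from a word in $L$ only in the last $2\sqrt N$ digits. Let $N\to\infty$ and then $\abs{\alpha}\to\infty$.
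\end{proof}

\begin{lemma}\label{lem:loop}
If $L_B$ $Q$-follows $\omega$, then there is a nonterminal $B'$ reachable from $B$ such that $L_{B'}$ $Q$-follows $\omega$, and $B'$ has a loop of positive length all of whose powers have sides that are factors of the periodic part of $\omega$.
\end{lemma}
\begin{proof}
Take a long $w\in L_B$ as in the definition. Mark the $o(\abs{w})$ places where the traces differ or the trace of $\omega$ is not yet periodic. Refine each label by the two ends of the span modulo the period of that trace. Lemma \ref{lem:marks} gives an unmarked refined loop $B'\der sB's'$ around a factor $w'$ of $w$. Suitable traces of the words $s^nw's'^n\in L_{B'}$ differ from factors of the trace of $\omega$ in at most $\abs{w'}$ places.
\end{proof}

Call $L$ \emph{thick} if for some $C$ it has at least $k^nn^{-C}$ words of length $n$ for infinitely many $n$.

\begin{lemma}\label{lem:thin}
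Given finitely many context-free languages $L$ which are not thick, there is $\omega\in\cE$ lying in none of the sets $\Phi(L)$.
\end{lemma}
\begin{proof}
Let $\omega=\pi^\infty$, where $\pi$ is a random word of length $100m$, regarded as cyclic. Suppose that $\omega\in\Phi(L)$, and iterate the loop from Lemma \ref{lem:loop}. If a subtree hanging from its path has at least $m$ leaves, then some nonterminal derives a factor of $\pi$ with length in $[m,2m]$. Otherwise, the relative position on the cycle of the two sides moves in one direction, by less than $m$ at each step. Starting at a node where the sides are nearly antipodal, we get a context with length in $[m,2m]$ whose sides are disjoint factors of $\pi$.

There are $O(m^4)$ ways to place one or two such factors. Any such derivation can be completed to a word of $L$ by adding $O(1)$ letters. Since $L$ is not thick, each placement succeeds with probability $O(m^{-5})$. For large $m$, some $\pi$ therefore works for all the given languages.
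\end{proof}

\subsection{Rich monoids}
Consider a submonoid $\cM$ of $\NN_0\times\Sigma_k^*$, with addition in the first coordinate and concatenation in the second. Let $M$ be its projection to $\Sigma_k^*$. We call $\cM$ \emph{rich} if $\{\diamond^av:(a,v)\in\cM\}$ is context-free, where $\diamond$ is a new letter, and $\Phi(M)$ has non-empty interior.

\begin{proposition}\label{prop:monoid}
Let $S$ be infinite and doubly context-free. Then there are words $x_1,x,y$, a thick context-free language $R$ and a rich monoid $\cM$ such that
\[
[x_1x^a\,r\,v\,y]\in S\qquad\text{for all } r\in R \text{ and }(a,v)\in\cM.
\]
\end{proposition}
\begin{proof}
Take a base-$k$ grammar for $S$, and put
\[
U_B=\{s:B\der sB\},\qquad\cM_B(x)=\{(a,v):B\der x^aBv\}.
\]
These are monoids, and they are context-free by the standard closure properties. Let $M_B(x)$ be the projection of $\cM_B(x)$. Let $O_1$ be the complement of the union of the sets $\Phi(L)$, over those $L$ among the $L_B$ and $U_B$ which are not thick. It is open, and it is non-empty by Lemma \ref{lem:thin}.

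By Lemma \ref{lem:follow}, there is $B$ such that $\Phi(L_B)$ contains a non-empty open set $O\subseteq O_1$. Take $B$ as low as possible with respect to reachability. Let $\cK$ be the set of nonterminals mutually reachable with $B$, and call the other nonterminals reachable from $B$ \emph{lower}. Then $\Phi(L_{B'})$ is nowhere dense in $O$ for lower $B'$. For $B'\in\cK$ we have $\Phi(L_{B'})=\Phi(L_B)$, so $L_{B'}$ is thick.

Let $B'\in\cK$. If some $\cM_{B'}(x)$ is rich, we take it as $\cM$, with $R=L_{B'}$. If $\Phi(U_{B'})$ has an interior point in $O$, then $U_{B'}$ is thick, and we take $R=U_{B'}$ and $\cM=\{0\}\times U_{B'}$. Suppose, aiming for a contradiction, that neither happens for any $B'\in\cK$. Then no production has all three nonterminals in $\cK$, since a derivation $B\der xBwBw'$ would give $M_B(x)\supseteq wL_Bw'$.

Call \emph{auxiliary} the languages $L_{B'}$ with $B'$ lower, and the languages $U_{B'}$ and $\{s:B'\der B's\}$ with $B'\in\cK$. For each of them, $\Phi$ is nowhere dense in $O$. So we can find $\omega_0\in O$, a modulus $Q$ and $\e\in(0,1)$ such that \eqref{eq:far} holds at $\omega_0$ for all auxiliary languages, and the ball $O'=\{\omega:d_Q(\omega,\omega_0)<\e/2\}$ lies in $O$. Next, choose $\omega_1$ and then $\omega_2$ in $O'$ so that
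\begin{equation}\label{eq:order}
\omega_j\notin\Phi(M_{B'}(x))
\end{equation}
whenever $i<j$, $B'\in\cK$ and $x$ is a cyclic shift of the minimal period of $\omega_i$.

The three $Q$-traces agree at some place where all of them are already periodic. Let $p$ be a common period, and let $u_i$ consist of the next $p$ letters of $\omega_i$. Let $\omega$ consist of $\omega_0$ up to that place, followed by
\[
\bigl(u_0^{\ell_0}u_1^{\ell_1}u_2^{\ell_2}\bigr)^\infty,
\]
where $\ell_2$, $\ell_1/\ell_2$ and $\ell_0/\ell_1$ are large. We call the factors $u_i^{\ell_i}$ \emph{$i$-stretches}. Constants below do not depend on the $\ell_i$. On any $n$ consecutive places, the traces of $\omega$ and $\omega_0$ differ at most $\e n/2+2p$ times. By \eqref{eq:far}, no auxiliary language $Q$-follows $\omega$, and the factors of $\omega$ in auxiliary languages have length $O(1)$.

Since $\omega\in O'$, Lemma \ref{lem:loop} applies to $L_B$, and its nonterminal must be in $\cK$. Iterating its loop gives an infinite path in $\cK$. Each step of the path emits, on the left or on the right, a word derived from a lower nonterminal, which has length $O(1)$. Only $O(1)$ consecutive steps emit on the same side, since otherwise they would contain a long one-sided loop. So $n$ consecutive steps emit $\asymp n$ letters on each side, once $n$ is large. The left output runs forwards through the periodic part of $\omega$, and the right output runs backwards.

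For $i<j$, only $O(1)$ consecutive steps can have their left output in an $i$-stretch and their right output in a $j$-stretch. Otherwise they would contain a loop whose sides have lengths that are positive multiples of $p$, contradicting \eqref{eq:order}.

Consider the steps whose right output lies in a given $2$-stretch. Their left output has length $O(\ell_2)$, and by the last paragraph it must meet a $2$-stretch. The next $\asymp\ell_1$ steps have their right output in a $1$-stretch. Their left output has length $\asymp\ell_1$ and begins within $O(\ell_2)$ letters of the start of a $0$-stretch. All but the first $O(\ell_2)$ of these steps thus have their left output in that $0$-stretch, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:anchor}
Let $\cM$ be rich. Then every word is a factor of a word in $M$. Moreover, there is a modulus $Q_0$ such that for each $u_0\in M$ there is a non-empty $u\in Mu_0$ with the following property. If $z$ acts trivially modulo $Q_0$ and $\abs{u}$ divides $\abs{z}$, then $(u^mzu^m)^\infty\in\Phi_0(M)$ for all large $m$.
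\end{lemma}
\begin{proof}
Take the centre of a $d_Q$-ball in $\Phi(M)$. Overwrite it, at sparse and regularly spaced places, with a given word followed by digits which restore the residue modulo $Q$. The result still lies in the ball, which proves the first claim.

In particular $M$ is not commutative, so it contains words $\alpha\neq\beta$ of the same length $b$. For any $Q$ and large $n$, the values of the words in $\{\alpha,\beta\}^n$ fill a coset of the subgroup of $\ZZ/Q\ZZ$ generated by $[\alpha]-[\beta]$. Let $X$ be the set of all words with length in $[b,2b)$. It follows that $XM$ contains words of every large length with every residue modulo $Q$. Prefixing such words to the words in the definition of $\Phi(M)$, and using the finiteness of $X$, we get $\Phi(M)\subseteq\bigcup_{x_0\in X}\Phi_0(x_0M)$. One of these closed sets $\Phi_0(x_0M)$ contains a ball, say a $d_{Q_0}$-ball with centre $\omega$.

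Let $p$ be an eventual period of the $Q_0$-trace of $\omega$. Take a long $w\in M$ such that the trace of $x_0w$ differs from a prefix of that trace in $o(\abs{w})$ places. The image of $M$ in a finite group is a subgroup. So there is $w'\in M$, of length bounded independently of $w$, such that $u=ww'u_0$ acts trivially modulo $Q_0$ and $p$ divides $\abs{u}$. Then $x_0u^\infty$ lies in the ball. So does $x_0(u^mzu^m)^\infty$ for $z$ as in the statement and large $m$. Removing the common prefix $x_0$ finishes the proof.
\end{proof}

\section{Meeting Bohr neighbourhoods}\label{sec:hit}

This section is devoted to the proof of the following result, which involves only the base $k$.

\begin{proposition}\label{prop:hit}
Fix a rich monoid $\cM$ and a word $y$. There are $(a,u)\in\cM$ and $q$ coprime to $k$, with $q\mid[u]$ and with $u$ containing the digit $0$, such that the following holds for all large integers $\Delta$. Put $J=2\Delta^{40}$. Let $z$ be a word with $0<\abs{z}\leq\Delta$, with length divisible by $\abs{u}$ and with $q\mid[z]$. Put
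\[
v=u^{J/2-\abs{z}/\abs{u}}\,z\,u^{J/2}\,y.
\]
Then for each $\theta\in\RR^\Delta$ there is $(Ja,v')\in\cM$ with $\abs{v'}=J\abs{u}$ and
\[
\max_i\norm{\theta_i([v'y]-[v])}\leq e^{-\Delta}.
\]
\end{proposition}

We will construct $v'$ so that $v'y$ differs from $v$ only in a few movable blocks, and admits many independent local changes. A random choice of these changes will then have the required property with positive probability.

\subsection{The choice of $u$ and $q$}
Fix a grammar for $\{\diamond^aw:(a,w)\in\cM\}$. For a given nonterminal, the left sides of all loops consist of digits, or else they all consist of letters $\diamond$; the same holds for right sides. A \emph{variant} of a loop is a loop at the same nonterminal whose sides have the same lengths.

Call a primitive word $\pi$ \emph{exceptional} if some loop $\lambda$ has a non-empty side which is a power of $\pi$, and no power of $\lambda$ has a variant which differs from it on that side. There are finitely many exceptional words. To see this, consider left sides at a fixed nonterminal, and let the \emph{slope} of a loop with sides $s,s'$ be $\abs{s'}/\abs{s}\in[0,\infty]$. Let $\lambda'$ be a loop whose left side is not a power of $\pi$. If $\lambda'$ has the same slope as $\lambda$, then a power of $\lambda'$ is a suitable variant of a power of $\lambda$. If the slope of $\lambda$ lies strictly between those of $\lambda'$ and another loop $\lambda''$, then the same holds for $\lambda'^i\lambda''^j$ with suitable large $i,j$. So if $\pi$ is exceptional, then the left sides of all loops, or of all loops of largest slope, or of all loops of smallest slope, are powers of $\pi$. This leaves at most three possibilities. Right sides are symmetric.

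For $\mu=(a,w)\in\cM$, put $\vect\mu=(a,\abs{w})\in\ZZ^2$, and call $a+\abs{w}$ the \emph{size} of $\mu$. Let $\psi_1,\dots,\psi_s\in\cM$ have vectors which generate the same group as all vectors of $\cM$. By Lemma \ref{lem:anchor}, we may assume that the word of $\psi_1$ contains $0$ and is not a factor of a power of any exceptional word. Apply the same lemma with $u_0$ the word of $\psi_1\cdots\psi_s$. We obtain $\bu=(a,u)=\psi_0\psi_1\cdots\psi_s$ with $\psi_0\in\cM$.

Each $\mu\in\cM$ has a \emph{complement} $\mu'\in\cM$, meaning that $\vect(\mu\mu')$ is a multiple of $\vect\bu$, whose size is at most a constant times that of $\mu$. Indeed, write $\vect\mu=\sum_{i\geq1}c_i\vect\psi_i$ with $n=\max\abs{c_i}$ minimal, and take $\mu'=\psi_0^n\prod_{i\geq1}\psi_i^{n-c_i}$. Taking for $\mu$ an element whose word is not a prefix of $u^\infty$, we see that some power $\bu^b$ has a \emph{variant}, that is, a different element of $\cM$ with the same vector. Fix one.

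Consider triples $(B,\pi,\pi')$, where $B$ is a nonterminal and each of $\pi,\pi'$ is a cyclic shift of $u$, the letter $\diamond$ or the empty word, at least one being a shift of $u$. Whenever $B$ has a loop whose sides are positive powers of $\pi$ and $\pi'$, fix one and call it \emph{standard}. Passing to powers and composing variants, we may assume that each standard loop comes with a variant which differs from it on each non-empty side consisting of digits.

We have fixed finitely many variants. Each changes the value of a side, or of $u^b$, by a non-zero integer $\delta$. Take the product of $Q_0$, of all these $\delta$, and of $k^{\ell+\ell'}-1$ over all standard loops with side lengths $\ell,\ell'$. Let $q$ be the largest divisor of this product which is coprime to $k$. Finally, replace $\bu$ with a power so that $u$ acts trivially modulo $q$; we keep the loops and variants already fixed.

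Call a word $w$, or an element of $\cM$ with word $w$, \emph{neutral} if $\abs{u}$ divides $\abs{w}$ and $q\mid[w]$. Thus $z$ is neutral. Neutral elements form the kernel of a homomorphism from $\cM$ to a finite group. Each neutral element has a neutral complement, with the same kind of bound on its size. Indeed, let $\psi$ be a product of neutral elements whose vectors generate the same group as all vectors of neutral elements, and let $\psi'$ be a complement of $\psi$. Then the construction above applies with $\psi^o\psi'^o$ in place of $\bu$, for a sufficiently divisible $o$.

\subsection{Inserting $z$}
By Lemma \ref{lem:anchor}, for large $m$ there is $(a',w)\in\cM$ such that the $q$-trace of $w$ from $0$ differs in $o(\abs{w})$ places from a prefix of that of $(u^mzu^m)^\infty$. Suppose that $w$ covers $r$ periods, where $r$ is large in terms of $m$ and $z$. In a parse tree of $\diamond^{a'}w$, mark the places where the traces differ, the places corresponding to copies of $z$, and the ends of the places corresponding to each copy of $u^m$. There are $O(r\abs{z})$ marks. Refine each label by the numbers of digits preceding the two ends of the span, modulo $\abs{u}$.

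By Lemma \ref{lem:marks}, the copies of $u^m$ which contain no non-empty side of an unmarked refined loop have total length $O(r\abs{z})$. So if $m$ is large, there is a period $u^mzu^m$ on which the traces agree, and in which both copies of $u^m$ contain such a side. Each side of these two loops is a power of $\diamond$ or of a shift of $u$. So a standard loop of the same kind can be inserted at the lower node of each of them.

Now keep marked only these two nodes and this copy of $z$. Refine the labels further by the values modulo $q$ of the prefixes of $w$ up to the two ends of the span. Delete unmarked refined loops until $O(\abs{z})$ leaves remain. This preserves the offsets modulo $\abs{u}$ and the residues modulo $q$ at all remaining leaves and nodes. For a positive multiple $n$ of $\abs{u}$, insert $n$ copies of the standard loop at each of the two nodes. Finally, multiply on the right by an element of $\cM$ of bounded size, independent of $n$, to make the result neutral.

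We obtain a neutral $\mu_n\in\cM$ of size $O(n+\Delta)$. Its word consists of at most four \emph{runs}, which are the inserted sides consisting of digits, and of \emph{blocks} of total length $O(\Delta)$ between and around them. Since $z$ is neutral, the trace on the runs agrees with the trace of $u^\infty$. One block lies between two runs, contains $z$, and otherwise agrees with $u^\infty$. We call the other blocks \emph{near}.

Suppose that $n\leq\Delta^{14}$, let $\mu_n'$ be a neutral complement of $\mu_n$ of size $O(\Delta^{14})$, and form
\[
(Ja,v_0)=\bu^{j_1}\mu_n'\bu^{j_2}\mu_n\bu^{j_3},\qquad\abs{v_0}=J\abs{u}.
\]
We choose $j_3$ so that $z$ occupies the same positions in $v_0y$ as in $v$. The three powers of $u$ are also called runs, and the word of $\mu_n'$ is the \emph{far} block. Put $t=\abs{v}$. By the choice of $j_1$, the far block can be placed anywhere in $[0.7t,0.9t]$, in steps of $\abs{u}$. The near blocks lie within $O(\Delta^{14})$ of $t/2$, and their positions are strictly monotone in $n$.

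The words $v_0y$ and $v$ differ only in the near and far blocks. Their prefixes up to either end of any such block are congruent modulo $q$. Hence
\begin{equation}\label{eq:blocks}
[v_0y]-[v]=\sum_{\beta}q\,c_\beta k^{j_\beta},\qquad c_\beta\in\ZZ,\quad\abs{c_\beta}<k^{\ell_\beta},
\end{equation}
where $\beta$ runs over these blocks and occupies the positions $[j_\beta,j_\beta+\ell_\beta)$.

Each inserted copy of a standard loop can be replaced with its variant. The same holds for each of the consecutive factors into which the three powers of $\bu$ split, up to bounded remainders. These replacements can be made independently, and they preserve membership in $\cM$ and the vector. We call them \emph{switches}, and identify each with the integer $\gamma$ which it adds to $[v_0y]$.

The switches form five sequences. Each sequence has the form $\gamma_i=\delta k^{s\pm i\ell}$ or $\gamma_i=\delta k^{s-i\ell}+\delta'k^{s'+i\ell'}$. In the second case,
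\[
k^{\ell'}\gamma_{i-1}-\gamma_i=(k^{\ell+\ell'}-1)\delta k^{s-i\ell},\qquad k^{\ell}\gamma_{i+1}-\gamma_i=(k^{\ell+\ell'}-1)\delta'k^{s'+i\ell'}.
\]
By the choice of $q$, we conclude that
\begin{equation}\label{eq:detect}
\parbox{0.85\textwidth}{if the position $j$ lies in a run, not within $O(1)$ of its ends, then $qk^j$ is a combination, with bounded integer coefficients, of at most two switches acting within $O(1)$ of $j$.}
\end{equation}

\subsection{Placing the blocks}
Let $\theta\in\RR^\Delta$. Put $H=\lceil e^{3\Delta}\rceil$ and $\Xi=\{-H,\dots,H\}^\Delta$. For $\xi\in\Xi$ and an integer $d$, we abbreviate $(\xi\cdot\theta)d$ to $\xi d$. A \emph{signed sum} is a linear combination with coefficients in $\{-1,0,1\}$. A sequence of $s$ elements of $\Xi$, none of which is a signed sum of the earlier ones, has distinct subset sums. So $2^s\leq(2sH+1)^\Delta$, and
\begin{equation}\label{eq:diss}
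s=O(\Delta^2).
\end{equation}

A position $j$ is a \emph{break} of $\xi$ if $\norm{\xi qk^j}\geq1/(2k)$. Since $\norm{kx}=k\norm{x}$ when $\norm{x}<1/(2k)$,
\begin{equation}\label{eq:nobreak}
\text{if $\xi$ has no break in $[j,j+\ell)$ then }\norm{\xi qk^j}\leq k^{-\ell}.
\end{equation}
For an interval $I$ and $W\geq1$, consider the $\xi\in\Xi$ with at most $W$ breaks in $I$, and let $F(I,W)$ be the set of all their breaks in $I$. Then
\[
\abs{F(I,W)}=O(W\Delta^2\log\Delta).
\]
Indeed, by \eqref{eq:diss} all these $\xi$ are signed sums of $O(\Delta^2)$ selected ones. By \eqref{eq:nobreak}, each break of $\xi$ lies within $O(\log\Delta)$ of a break of a selected one.

Only $O(\Delta^{12}\log\Delta)$ values of $n$ bring a near block within distance $\Delta$ of $F([0,2t/3),\Delta^9)$. Choose $n\leq\Delta^{14}$ outside them. Only $O(\Delta^{31}\log\Delta)$ placements bring the far block within distance $\Delta$ of $F([0,t),\Delta^{15})$. Since $t\geq\Delta^{40}$, we can choose a placement outside them.

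\subsection{Setting the switches}
Fix a small $c\in(0,1/(2q))$, and call a switch $\gamma$ \emph{loud} for $\xi$ if $\norm{\xi\gamma}\geq c$. By \eqref{eq:detect}, each break of $\xi$ in a run lies within $O(1)$ of an end of the run or of a place where a loud switch acts.

We now freeze some switches. Distances between switches are measured by their indices in the five sequences. Initially, freeze the first and last $2\Delta$ switches of each sequence. Call $\xi$ \emph{quiet} if fewer than $\Delta^3$ of the currently unfrozen switches are loud for it. As long as there is a quiet $\xi$ which is not a signed sum of those already selected, select it, and freeze all switches within distance $2\Delta$ of one that is frozen or loud for $\xi$. By \eqref{eq:diss} this stops after $O(\Delta^2)$ rounds. At the end, each frozen switch lies within $O(\Delta^3)$ of an end of its sequence or of one of $O(\Delta^5)$ switches. So $O(\Delta^8)$ switches are frozen.

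Use each unfrozen switch independently with probability $1/2$. This turns $v_0$ into a random word $v'$ with $(Ja,v')\in\cM$. Put $d=[v'y]-[v]$. If $\xi$ is not quiet at the end of the process, then
\begin{equation}\label{eq:loud}
\abs{\mathbb{E}\,e(\xi d)}\leq(\cos\pi c)^{\Delta^3}.
\end{equation}
We claim that if $\xi$ is quiet, then always
\begin{equation}\label{eq:quiet}
\norm{\xi d}\leq1/4.
\end{equation}

First let $\xi$ be a selected element and $\gamma$ an unfrozen switch. No switch within distance $2\Delta$ of $\gamma$ is loud for $\xi$, so $\xi$ has no break within $\Delta$ of the places where $\gamma$ acts. By \eqref{eq:nobreak}, $\norm{\xi q\gamma}\ll k^{-\Delta}$. Since $\norm{\xi\gamma}<1/(2q)$, it follows that $\norm{\xi\gamma}\ll k^{-\Delta}$. Any quiet $\xi$ is a signed sum of selected ones, so the switches contribute $O(t\Delta^2k^{-\Delta})$ to $\norm{\xi d}$.

A quiet $\xi$ has $O(\Delta^8)$ loud switches in total. It therefore has $O(\Delta^8)$ breaks in $[0,t)$ outside the far block, and $O(\Delta^{14})$ breaks in $[0,t)$ altogether. By the placement of the blocks, it has no break within $\Delta$ of a near or far block. By \eqref{eq:blocks} and \eqref{eq:nobreak}, the blocks contribute $O(k^{-\Delta})$ to $\norm{\xi d}$. This proves \eqref{eq:quiet}.

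Finally, consider
\[
\varphi(d)=\prod_{i=1}^\Delta\cos^{2H}(\pi\theta_id)=\sum_{\xi\in\Xi}a_\xi e(\xi d).
\]
The coefficients $a_\xi$ are non-negative and have sum $1$, and $a_0\geq(2H+1)^{-\Delta}\geq e^{-4\Delta^2}$. By \eqref{eq:loud} and \eqref{eq:quiet},
\[
\mathbb{E}\,\varphi(d)\geq e^{-4\Delta^2}-(\cos\pi c)^{\Delta^3}>\exp(-e^{\Delta}).
\]
On the other hand, if $\norm{\theta_id}>e^{-\Delta}$ for some $i$, then $\varphi(d)\leq\exp(-He^{-2\Delta})\leq\exp(-e^\Delta)$. So some $v'$ has the required property, and Proposition \ref{prop:hit} is proved.\qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $q_0$ be given by Proposition \ref{prop:classes} for $T$. It suffices to show that no class modulo $q_0$ is occupied by both sets, since then a finite modification of the union of the classes occupied by $S$ separates them. Suppose that there is such a class, and replace $S$ with its intersection with it. Then $S$ is infinite, and $T$ occupies every residue class which meets $S$.

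Take $x_1,x,y,R,\cM$ from Proposition \ref{prop:monoid}, and then $(a,u)$ and $q$ from Proposition \ref{prop:hit}. Since $R$ is thick, for a fixed $C$ there are arbitrarily large $N_0$ such that $R'=R\cap\Sigma_k^{N_0}$ has at least $k^{N_0}N_0^{-C}$ elements. Put
\[
\Delta=\lceil(\log N_0)^{14}\rceil,\qquad J=2\Delta^{40},\qquad x'=x_1x^{Ja},\qquad N=N_0+\abs{x'u^Jy}.
\]
The words $x'$ and $u^Jy$ have length at most $(\log N)^{600}$, and $[x'ru^Jy]\in S$ for all $r\in R'$.

Apply Proposition \ref{prop:small} with $i=\abs{u^{J/2}y}$, $h=qk^i$ and $w=\lfloor(\log N)^2\rfloor$. For at least half of the words $r\in R'$, there is $0\leq j<k^w$ with $[x'ru^Jy]+hj\in T$. So a single $j$ works for at least $\exp(-(\log N)^3)k^{N_0}$ words $r\in R'$. Since $u$ contains the digit $0$ and $q\mid[u]$, we have $[u^Jy]+hj=[v]$, where $v$ has the form in Proposition \ref{prop:hit} with $\abs{z}=w+O(1)$.

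Let $\theta$ be given by Proposition \ref{prop:Bohr} for $x'$ and $v$, and let $v'$ be given by Proposition \ref{prop:hit} for this $\theta$. By the choice of $\theta$, there is $r\in R'$ with $[x'rv'y]\in T$. Since $(Ja,v')\in\cM$, this number also lies in $S$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
An eventually periodic sequence is automatic, and hence context-free, in every base. Conversely, let $S$ be a level set of a sequence which is context-free in both bases. Its complement is the union of the other level sets, so both $S$ and its complement are doubly context-free. By Theorem \ref{thm:B}, $S$ is eventually periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Proposition \ref{prop:small} to $S$, with $x,v$ empty, $h=1$ and $w=\lceil C'\log N\rceil$ for a large constant $C'$. For all but $o(k^N)$ integers $m<k^N$, the set $S$ meets $[m,m+N^{O(1)})$.
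\end{proof}

\end{document}
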